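\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GF}{\mathrm{GF}}\newcommand{\G}{\mathrm{G}}
\newcommand{\F}{\mathrm{F}}\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Mat}{\mathrm{Mat}}\newcommand{\Syl}{\mathrm{Syl}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ov}{\overline}\newcommand{\wt}{\widetilde}
\newcommand{\hZ}{\widehat Z}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Groups with a large $2$-subgroup, the case $Y_M\le Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

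\begin{abstract}
Let $G$ be a finite $\mathcal K_2$-group with a large $2$-subgroup $Q$, and suppose that $Y_M\le Q$ for all $2$-local subgroups $M$ containing a fixed Sylow $2$-subgroup. The study of such groups divides according to whether or not a certain normal subgroup $V$ of $N_G(Q)$ is abelian. The non-abelian case leads to the symplectic amalgams of Parker and Rowley. We settle the abelian case: the $2$-local structure is that of $\Mat(12)$, $\Aut(\Mat(12))$, ${}^2\F_4(q)$, ${}^2\F_4(2)'$ or the Rudvalis group. We do not restrict $N_G(Q)/Q$, and we do not assume that $G$ has local characteristic $2$.
\end{abstract}

\maketitle

\section{Introduction}

Two programmes aim at a new proof of the classification of the finite simple groups by $2$-local methods. Aschbacher's programme \cite{AO} uses fusion systems to treat involution centralizers with components. The programme of Meierfrankenfeld, Stellmacher and Stroth \cite{MSS1} treats groups whose $2$-local subgroups $M$ have \emph{characteristic $2$}, that is, $C_M(O_2(M))\le O_2(M)$. Parker and Stroth \cite{PS1} explain that the two can meet if the second is carried out in \emph{Baumann characteristic $2$}. This means that characteristic $2$ is required only of the $2$-local subgroups containing $C_S(\Omega_1(Z(J(S))))$, where $S$ is a Sylow $2$-subgroup. They single out a missing ingredient, the analogue of the $H$-Structure Theorem when $Y_M\le Q$ for all $M$. That problem is the subject of this paper.

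Let $G$ be a finite \emph{$\mathcal K_2$-group}, so that the simple sections of its $2$-local subgroups are known simple groups, and let $S\in\Syl_2(G)$. A subgroup $Q\le S$ is \emph{large} if $Q=O_2(N_G(Q))$, $C_G(Q)\le Q$, and $N_G(A)\le N_G(Q)$ for all $1\ne A\le Z(Q)$. Let $\mathcal L_G(S)$ be the set of overgroups $M$ of $S$ with $O_2(M)\neq 1$ and $C_G(O_2(M))\le O_2(M)$. For such $M$ put $M^\circ=\gen{Q^M}$, and let $Y_M$ be the largest elementary abelian normal $2$-subgroup of $M$ with $O_2(M/C_M(Y_M))=1$.

Suppose that $Y_M\le Q$ for all $M\in\mathcal L_G(S)$. The Local Structure Theorem \cite{MSS2}, completed by \cite{PS1,Pr}, describes the modules $Y_M$. The $P!$-Theorem \cite{PPS} describes the minimal parabolic subgroups outside $N_G(Q)$. Together they lead to the following situation.

\begin{hypothesis}\label{hyp}
$G$ is a finite $\mathcal K_2$-group, $S\in\Syl_2(G)$, $Q\le S$ is large, $N=N_G(Q)$, and $P=P^\circ S\in\mathcal L_G(S)$. Furthermore:
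\begin{itemize}
\item[(a)] $P^\circ/O_2(P^\circ)\cong\SL_2(q)$, $Y_P$ is a natural module for this group, and $Z=C_{Y_P}(Q)$ is normal in $N$;
\item[(b)] if $P\le M\in\mathcal L_G(S)$, then $\gen{Y_P^M}\le Q$, and $M^\circ$ acts on this subgroup as $\SL_n(q)$, $\Sp_{2n}(q)$ or $\Sp_4(2)'$ acts on its natural module;
\item[(c)] $O_2(\gen{P,N})=1$.
\end{itemize}
\end{hypothesis}

The task is to determine $N$. Put $V=\gen{Y_P^N}$. If $V$ is non-abelian, then the amalgam has critical distance $2$, which is the situation analysed by Parker and Rowley in their book on symplectic amalgams \cite{PR}. We deal with the other case.

\begin{theorem*}
Assume Hypothesis~\ref{hyp} and that $V$ is abelian. Then one of the following holds.
\begin{enumerate}
\item $(N_G(Y_P),N)$ is a weak BN-pair of type $\Mat(12)$ or $\Aut(\Mat(12))$.
\item $(N_G(Y_P),N)$ is a weak BN-pair of type ${}^2\F_4(q)$ or ${}^2\F_4(2)'$.
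\item $q=2$, $|Q|=2^{11}$, $N/Q\cong\Sym(5)$, and $V/Z$ is the natural $\SL_2(4)$-module. Moreover $P$ lies in a $2$-local subgroup of shape $2^{3+8}.\SL_3(2)$.
\end{enumerate}
\end{theorem*}

Case (iii) is the configuration in the Rudvalis group.

\begin{corollary*}
Let $G$ be a $\mathcal K_2$-group of Baumann characteristic $2$ with a large subgroup $Q\le S$. Suppose that $S$ lies in at least two maximal $2$-local subgroups and that $Y_M\le Q$ for all $M\in\mathcal L_G(S)$. Let $P$ be a minimal parabolic subgroup not contained in $N_G(Q)$. Then $G$ has the $\mathrm{PSL}_3(q)$-configuration of the $P!$-Theorem, or $V$ is non-abelian, or one of {\rm(i)--(iii)} holds.
\end{corollary*}

Like the $H$-Structure Theorem, these results determine local structure. We do not go on to identify $G$, and we add nothing to the case in which $V$ is non-abelian.

For groups of local characteristic $p$, the overview \cite{MSS1} outlines a treatment in two stages, a Small World Theorem and a Rank $2$ Theorem. Our examples are among those expected there. The papers \cite{MMPS,PS2} are steps towards the first stage, but we know of no published proof of the whole. The closest complete results restrict $N$. Delgado and Stellmacher \cite{DS} and van Beek \cite{vB} treat amalgams whose two members have strongly embedded subgroups modulo $O_2$, and Stellmacher \cite{St} treats soluble $2$-local subgroups.

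Our proof uses the amalgam method of \cite{Go,DS}, but it works with the whole of $N$ and has no division by rank. The conjugates of $Z$ and $Y_P$ are the points and lines of a geometry, and each point $x$ carries a conjugate $V_x$ of $V$. We study closest points $x,x'$ with $[V_x,V_{x'}]\ne1$. If $Z_{x'}\le V_x$, then, since $Q$ is large, a subgroup of index at most $q$ in $Q_x$ fixes $x'$. This leaves essentially two possibilities. Either $x$ and $x'$ behave like collinear points, or we obtain offenders or transvections on $V$.

The first possibility is treated in Section~\ref{sec:ree} by commutator calculations, with no list of simple groups. It produces cases (ii) and (iii). For the second, the main tool is Lemma~\ref{lem:key}: if $y$ is collinear with $x$, then most elements fixing $x$ have no non-trivial fixed points in $V_yV_x/V_x$. A statement of this kind for transvections in soluble groups is used in \cite[Section 9]{St}. The resulting inequality eliminates everything except case (i) in Sections~\ref{sec:nat}--\ref{sec:off}. In the proof of the Theorem, the $\mathcal K_2$-hypothesis is used only through Lemma~\ref{lem:pst}.

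\section{Preliminary group theoretical results}

All groups are finite, and modules are over fields of characteristic $2$. The first lemma collects forms of Gasch\"utz's Theorem.

\begin{lemma}\label{lem:gas}
Let $W$ be an $X$-module, $T\in\Syl_2(X)$, $T\le X_0\le X$ and $w\in C_W(T)$.
\begin{enumerate}
\item If $C_W(T)$ generates $W$ and $J\unlhd X$, then $W=[W,J]+C_W(J)$.
\item If $X_0$ centralizes $C_E(T)$ for every composition factor $E$ of $W$, then $X_0$ fixes $w$.
\item If $[w,X_0]\le C_W(X_0)$, then $X_0$ fixes $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w^*$ be the sum of the images of $w$ under a transversal for $T$ in $X_0$. Then $X_0$ fixes $w^*$, and $w-w^*\in C_{[w,X_0]}(T)$. This gives (iii), and it gives (ii) by induction along a composition series. The same argument in $J$ gives (i).
\end{proof}

\begin{lemma}\label{lem:hering}
Let $X$ act transitively on a set with more than one point. Suppose that a point stabilizer has a non-cyclic elementary abelian normal $2$-subgroup $A$ which is semiregular on the remaining points. Then $\gen{A^X}$ is $\SL_2(s)$, ${}^2\mathrm B_2(s)$, $\mathrm{SU}_3(s)$ or $\mathrm{PSU}_3(s)$, $s$ even, in its usual $2$-transitive action.
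\end{lemma}

\begin{proof}
See \cite{He}.
\end{proof}

Let $P_1,P_2$ be subgroups of characteristic $2$ of some group, and suppose that $B=P_1\cap P_2$ contains no non-trivial normal subgroup of $\gen{P_1,P_2}$. They form a \emph{weak BN-pair} provided that there are subgroups $O_2(P_i)\le P_i^*\unlhd P_i$ with the following properties: $P_i=P_i^*B$, the group $P_i^*/O_2(P_i)$ is of Lie type of rank $1$ in characteristic $2$, and $P_i^*\cap B$ is a Sylow $2$-normalizer in $P_i^*$.

\begin{lemma}\label{lem:DS}
Such a weak BN-pair has the type of a group of Lie type of rank $2$ in characteristic $2$ (possibly extended by automorphisms), or of $\G_2(2)'$, ${}^2\F_4(2)'$, $\Mat(12)$, $\Aut(\Mat(12))$, $\mathrm J_2$ or $\Aut(\mathrm J_2)$.
\end{lemma}

\begin{proof}
This is \cite[Theorem A]{DS}. Type means local isomorphism, except in the last four cases, where it means parabolic isomorphism.
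\end{proof}

\section{Properties of $\mathcal K$-groups}

In this section $X$ is a $\mathcal K$-group with $O_2(X)=1$, $T\in\Syl_2(X)$, and $W$ is a faithful $X$-module. A \emph{point stabilizer} is a conjugate of $O^{2'}(C_X(C_W(T)))$.

We call a normal subgroup $J=J_1\times\dots\times J_r$ of $X$ a \emph{natural system} if $X$ permutes the factors, the modules $W_i=[W,J_i]=[W,O^2(J_i)]$ satisfy $[W_i,J_j]=0$ for $i\ne j$, and each $E_i=W_i/C_{W_i}(J_i)$ is irreducible. We then put
$$F_i=C_{E_i}(T\cap J_i)\quad\text{and}\quad P_i=O^{2'}(C_{J_i}(F_i)).$$

\begin{lemma}\label{lem:pst}
Let $\mathcal A$ be the set of elementary abelian subgroups $A\ne1$ which lie in $O_2$ of a point stabilizer and satisfy $|W:C_W(A)|\le|A|$. Then equality holds for all $A\in\mathcal A$, and $J=\gen{\mathcal A}$ is a natural system. Each $E_i$ is a natural module for
$$J_i\cong\SL_k(s),\quad \Sp_{2k}(s),\quad \G_2(s)\quad\text{or}\quad\Sym(k),$$
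where in the last case $k\ge7$, $k\equiv2,3\pmod 4$, and we put $s=2$.

Each $A\in\mathcal A$ is the product of the groups $A_i=A\cap J_i$, and $|A_i|=|E_i:C_{E_i}(A_i)|$. If $A_i\ne1$, then up to conjugacy one of the following holds.
\begin{enumerate}
\item $A_i$ is a group of transvections with a common centre. In the groups of Lie type, the centre is $F_i$ and $A_i$ is a $\GF(s)$-space.
\item $J_i\cong\Sp_{2k}(s)$, $F_i<[E_i,A_i]\le F_i^\perp$, and $A_i$ is the full centralizer of $C_{E_i}(A_i)$ and $F_i^\perp/F_i$.
\item $J_i\cong\G_2(s)$, $|A_i|=s^3$, and $[E_i,A_i]=C_{E_i}(A_i)$ is the $P_i$-invariant $3$-space.
\end{enumerate}
\end{lemma}

\begin{proof}
These are the Point-Stabilizer Theorem and the General Point-Stabilizer Theorem of \cite{MS}; see also \cite[Appendix C]{MSS2}. They are stated there for best offenders. Every offender $A$ contains a best offender $A^*$ with $|A^*||C_W(A^*)|\ge|A||C_W(A)|$, so all members of $\mathcal A$ are best offenders.
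\end{proof}

We say that $A_i$ has \emph{Siegel type} in case (ii). It then contains the transvections with centre $F_i$. Suppose that $J_i$ is of Lie type and that $A_i$ does not fix $t\in E_i$. Then $F_i\le[t,A_i]$. In case (ii), $[t,A_i]$ equals $F_i$ if $t\in F_i^\perp$ and equals $[E_i,A_i]$ otherwise. In case (iii), $|[t,A_i]|\ge s^2$.

\begin{lemma}\label{lem:trans}
Suppose that $W$ is a $\GF(q)X$-module. Let $A$ lie in $O_2$ of a point stabilizer, with $|A|\ge q$ and $\dim[W,A]=1$. Let $X^*\ge X$ be a group of semilinear maps normalizing $X$ such that $[W,A]$ generates $W$ under $X^*$. Then $J=\gen{A^{X^*}}$ is a natural system over $\GF(q)$, $W=\sum W_i$, $X^*$ is transitive on the factors, and each $E_i$ is absolutely irreducible. Furthermore $J_i$ is one of
\begin{itemize}
\item $\SL_k(q)$ or $\Sp_{2k}(q)$;
\item $\SL_k(s)$ with $k\ge3$ and $\GF(s)<\GF(q)$;
\item $3.\Alt(6)\le\SL_3(4)$ with $q=4$; or
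\item $\Sym(k)$ as in Lemma~\ref{lem:pst}, with $q=2$.
\end{itemize}
\end{lemma}

\begin{proof}
If $q=2$, then $A\in\mathcal A$ and Lemma~\ref{lem:pst} applies. In general, since $O_2(J)=1$, a transvection in $J$ acts non-trivially on exactly one composition factor of $W$. Sorting the transvections by this factor gives the decomposition. For $q>2$ we use the list of irreducible groups generated by transvections in \cite[Theorem II]{Ka}. The groups displayed are those in which $q$ transvections, counting the identity, can share a centre.
\end{proof}

\section{Elementary properties of the configuration}

From now on Hypothesis~\ref{hyp} holds and $V$ is abelian. Put
$$Y=Y_P,\qquad S_0=C_S(Z),\qquad P_0=N_P(Z),\qquad \hZ=C_V(Q).$$
By \cite[Lemmas 1.52 and 1.55]{MSS2}, $Q$ is weakly closed in $S$, and every overgroup of $S$ with non-trivial $O_2$ is in $\mathcal L_G(S)$. In particular, the centres of distinct conjugates of $Q$ intersect trivially.

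We have $N=N_G(Z)\ge P_0$. So $Q$ covers a Sylow $2$-subgroup of $\SL_2(q)$, $|Z|=q$, $[V,Q]=Z$ and $S_0=QO_2(P)$. The definition of $Y_P$ then gives $\Omega_1(Z(S_0))=Z$. The group $N_G(Y)$ permutes the $P$-conjugates of $Q$, and $C_G(Y)$ normalizes each of them. Hence $N_G(Y)$ normalizes $P^\circ$, and $[C_G(Y),P^\circ]\le O_2(P^\circ)$.

Let $P_0\le H\le N$ and $V_H=\gen{Y^H}$. We attach a geometry to $H$. Its \emph{points} are the cosets $Hg$ with $g\in\gen{P,H}$, and its \emph{lines} are the translates of $\{Hp\mid p\in P\}$. For $x=Hg$ write $H_x$, $Q_x$, $Z_x$, $V_x$ for the conjugates of $H$, $Q$, $Z$, $V_H$ by $g$. A line $l$ has $q+1$ points, and $Y_l=\bigcup_{x\in l}Z_x$ is a conjugate of $Y$. For $x\in l$, the group $Q_x$ is transitive on $l\setminus\{x\}$. Distances are measured in the collinearity graph.

\begin{lemma}\label{lem:sub}
One of the following holds.
\begin{itemize}
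\item[(a)] $O_2(\gen{P,H})\ne1$, and $\Sigma=\gen{Y^{\gen{P,H}}}$ is a natural module as in Hypothesis~\ref{hyp}(b). Here $V_H=\Sigma$ in the linear case and $V_H=Z^\perp$ in the symplectic case. Furthermore $V_H\cap\hZ=Z$, and $C_H(Z)$ induces on $V_H/Z$ a group containing $\SL_{n-1}(q)$ or $\Sp_{2n-2}(q)$ respectively.
\item[(b)] $O_2(\gen{P,H})=1$, $C_H(V_H)$ is a $2$-group, and $O_2(C_H(Y))$ acts non-trivially on $V_H\hZ/\hZ$. There is a least distance $m\ge1$ at which two groups $V_x$, $V_{x'}$ fail to commute. If $0<d(x,x')\le m$ and $y$ follows $x$ on a shortest path to $x'$, then $V_{x'}\le C_{H_y}(V_y)\le H_x$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $O_2(\gen{P,H})\ne1$. Then Hypothesis~\ref{hyp}(b) applies. The group $H$ contains $S$ and fixes $Z$, and $\gen{P,H}$ is irreducible on $\Sigma$. So $H$ covers $O^{2'}$ of the stabilizer of $Z$, and (a) follows.

Suppose that $O_2(\gen{P,H})=1$, and put $K=O^2(C_H(V_H))$. As $[K,P^\circ]\le O_2(P^\circ)\le H$, the group $P^\circ$ normalizes $O^2(KO_2(P^\circ))=K$. Thus $O_2(K)=1$, and $K=1$ since $H$ has characteristic $2$. Hence $C_H(V_H)\le O_2(P)$, and this normal subgroup of $H$ fixes all neighbours of the point $H$.

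The groups $V_x$ do not all commute, so $m$ exists. The last assertion of (b) follows by induction on the distance. Take $x=H$ and $y\in HP$. Then
$$C_{H_y}(V_y)\le C_H(V_H)O_2(P^\circ)\le O_2(C_H(Y)).$$
Suppose that the last group centralizes $V_H\hZ/\hZ$. Then a non-commuting pair at distance $m$ has $[V_x,V_{x'}]\le Z(Q_x)\cap Z(Q_{x'})$. So $Q_x=Q_{x'}$, and $V_x$ and $V_{x'}$ lie in the same conjugate of the abelian group $V$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:norm}
The groups $N_G(S_0)$ and $N_N(Y\hZ)$ normalize $Y$.
\end{lemma}

\begin{proof}
Let $H$ be either group. Then $P_0\le H\le N$ and $O_2(C_H(Y))$ centralizes $V_H\hZ/\hZ$, so Lemma~\ref{lem:sub}(a) holds. In the first case $S_0$ centralizes $V_H/Z$, and in the second $V_H=Y(V_H\cap\hZ)$. In both cases $V_H=Y$.
\end{proof}

\begin{lemma}\label{lem:wbn}
Suppose that Lemma~\ref{lem:sub}(b) holds and that $H=H^*N_H(Y)$, where $O_2(H)\le H^*\unlhd H$. Assume that $H^*/O_2(H)$ is of Lie type of rank $1$ in characteristic $2$ and that $N_{H^*}(Y)$ is a Sylow $2$-normalizer in $H^*$. Then $(P^\circ N_H(Y),H)$ is a weak BN-pair. It has type ${}^2\F_4(q)$ or ${}^2\F_4(2)'$ if $H^*/O_2(H)$ is a Suzuki group. Otherwise it has type $\Mat(12)$ or $\Aut(\Mat(12))$, and $|S|\le2^7$.
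\end{lemma}

\begin{proof}
The first statement holds by definition. Among the amalgams of Lemma~\ref{lem:DS}, only those named have a natural module $Y$ with $Z\unlhd H$ and $V_H$ abelian.
\end{proof}

From here on the geometry is the one attached to $H=N$. We write $G_x$ for $H_x$, and put $C_x=C_G(V_x)\le Q_x$ and $\hZ_x=C_{V_x}(Q_x)$. Set
$$\ov G=C_G(Z)/Q\quad\text{and}\quad\wt V=V/\hZ.$$
We use bars and tildes for images at whichever point is under discussion. Note that $O_2(\ov G)=1$.

By the Frattini Argument and Lemma~\ref{lem:norm}, $N=C_G(Z)N_N(Y)$. So $N$ acts semilinearly on the $\GF(q)$-space $Z$. Commutation embeds $\wt V$ in $\Hom(Q,Z)$, and there $\wt Y$ is a $1$-dimensional subspace. Thus $\wt V$ is a $\GF(q)$-space on which $\ov G$ acts linearly, and each element of $Q$ induces a linear map $\wt V\to Z$. By Lemma~\ref{lem:norm}, the kernel of $C_G(Z)$ on $\wt V$ centralizes $V/Z$, and so is a $2$-group. Hence $\ov G$ is faithful on $\wt V$.

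A \emph{submodule} of $V$ is the preimage of an $N$-invariant subspace of $\wt V$. A proper submodule meets $Y$ in $Z$.

For a line $l$ containing $x\ne y$, let $X_l$ be the image of $C_y$ in $\ov G_x$. It does not depend on $y$, and it is normal in the stabilizer of $\wt Y_l$. We call $(x,x')$ a \emph{critical pair} if $d(x,x')=m$ and $[V_x,V_{x'}]\ne1$. For a critical pair we always write
$$A=V_{x'},\qquad B=V_x,\qquad R=[A,B]\le A\cap B.$$
We take $\ov A$ in $\ov G_x$ and $\ov B$ in $\ov G_{x'}$, and call these \emph{critical subgroups}. They are not both trivial, as $Z_x\cap Z_{x'}=1$. If $l$ is the first line of a shortest path from $x$ to $x'$, then $\ov A\le X_l$.

\begin{lemma}\label{lem:over}
Every elementary abelian subgroup $E$ of $X_l$ lies in $O_2$ of a point stabilizer for $\wt V$. If $W$ is a $\GF(2)\ov G$-module with the same composition factors as $\wt V$, ignoring multiplicities, then $|W:C_W(E)|\ge|E|$.
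\end{lemma}

\begin{proof}
The first statement holds because $X_l\le O_2(C_{\ov G}(\wt Y_l))$. For the second we may assume that $W$ is semisimple. It is faithful since $O_2(\ov G)=1$. By Lemma~\ref{lem:gas}(ii), a suitable point stabilizer for $W$ centralizes $\wt Y_l$, and so has $E$ in its largest normal $2$-subgroup. Now apply Lemma~\ref{lem:pst}.
\end{proof}

The next lemma is needed only for $q>2$; when $q=2$, we have $V^\sharp=\hZ$.

\begin{lemma}\label{lem:sharp}
There is a proper submodule $V^\sharp$ such that $Q$ induces every linear map $\wt V\to Z$ which vanishes on $V^\sharp$. A critical subgroup $\ov A$ with $|\wt V:C_{\wt V}(\ov A)|=|\ov A|$ centralizes $\wt V^\sharp$.
\end{lemma}

\begin{proof}
For $Z'$ of index $2$ in $Z$, put $V(Z')=\{v\in V\mid[v,Q]\le Z'\}$. Let $V^\sharp$ be the product of these groups. The scalars permute the modules $\wt V(Z')$ transitively, so $V^\sharp$ is a submodule. Under the perfect pairing between $\wt V$ and its dual with values in $Z/Z'$, the annihilator of the image of $Q$ is $\wt V(Z')$. Hence $Q$ induces all linear maps vanishing on $V^\sharp$. Conversely, a $\GF(q)$-space of linear maps induced by $Q$ vanishes on each $V(Z')$.

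The modules $\wt V(Z')$ intersect trivially. So $\wt V/\wt V(Z')$ has the same composition factors as $\wt V$, and Lemma~\ref{lem:over} gives the last assertion.

Suppose that $V^\sharp=V$. Then Lemma~\ref{lem:over} applies to $\wt V(Z')$ as well. Choose a critical pair with $|\ov A|\ge|\ov B|$. We obtain $|B:C_B(A)|\ge|\ov A|^2$. Put $B_0=B\cap Q_{x'}$. As $[A\cap Q_x,B_0]\le Z_x\cap Z_{x'}=1$, the group $B_0/C_B(A)$ embeds in the space of linear maps on $\wt V_{x'}$ which vanish on $A\cap Q_x$. This space has order at most $|\ov A|$. It follows that $B_0$ induces the whole space, and that the space is non-zero. But it vanishes on $V^\sharp=V$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:sing}
Let $x\ne w$ be points, $1\ne z\in\hZ_w\cap V_x$ and $X=Q_x\cap G_w$.
\begin{enumerate}
\item $X=C_{Q_x}(z)$, $1<|Q_x:X|\le q$ and $|\hZ_w\cap V_x|\le q$.
\item If $z\notin V_x^\sharp$, then $|Q_x:X|=q$ and $C_{V_x}(X)/\hZ_x$ is the $1$-space spanned by $\wt z$. If $z\in V_x^\sharp$, then $C_{V_x}(X)\le V_x^\sharp$.
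\end{enumerate}
\end{lemma}

\begin{proof}
We have $C_G(z)\le G_w$ and $[z,X]\le Z_x\cap\hZ_w=1$. So $X=C_{Q_x}(z)$ for every choice of $z$, and $z\notin\hZ_x$. Commutation with $z$ embeds $Q_x/X$ in $Z_x$. Commutation with an element of $Q_x\setminus X$ embeds $\hZ_w\cap V_x$ in $Z_x$. This is (i), and (ii) follows from Lemma~\ref{lem:sharp}.
\end{proof}

Suppose that $x\ne y$, $Z_x\le V_y$, $Z_y\le V_x$, and that $Z_y$ lies in no proper submodule of $V_x$. We call the set $l$ of points $w$ with $Z_w\le Y_l=Z_xZ_y$ a \emph{generalized line}. Every line is a generalized line. Put
$$L_l=\gen{Q_x,Q_y},\qquad D_l=V_x\cap V_y,\qquad U_w=C_{Q_w}(Y_l)\quad(w\in l).$$
We omit the subscript $l$ when it is clear.

\begin{lemma}\label{lem:line}
Let $l$ be a generalized line.
\begin{enumerate}
\item $L$ is $2$-transitive on the $q+1$ points of $l$, $\wt Y$ is a $1$-space, and $C_{V_x}(U_x)=Y\hZ_x$.
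\item $[D,L]\le Y$, and $[v,U_y]=Z_y$ for all $v\in D\setminus Y$.
\item $D$ meets every proper submodule of $V_x$ in $Z_x$.
\item If $g\in Q_x\setminus U_x$ and both $v$ and $v^g$ lie in $V_y$, then $v\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sing}, $Y$ is the union of $Z_x$ and the $q$ conjugates of $Z_y$ under $Q_x$, and $Q_y$ moves $x$. Together with Lemma~\ref{lem:sing}(ii) this gives (i). As $[D,Q_x]\le Z_x$ and $[D,Q_y]\le Z_y$, we have $[D,L]\le Y$. So $D=V_w\cap V_{w'}$ for any two points of $l$, which gives (iv).

Since $[U_y,Q_x]\le U_x$ and $[U_x,Q_y]\le U_y$, the group $U_xU_y$ is normal in $L$. For $v\in D$, the group $[v,U_xU_y]=[v,U_x][v,U_y]$ is therefore $L$-invariant, and so equals $1$ or $Y$. If it is trivial, then $v\in Y\hZ_x\cap Y\hZ_y=Y$. This proves (ii). Thus a submodule meeting $D$ outside $Z_x$ contains $Y$, and (iii) follows.
\end{proof}

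\section{The Ree groups and the Rudvalis group}\label{sec:ree}

In this section $l$ is a generalized line containing $x$ and $y$. We put $A=V_y$, $B=V_x$ and $R=[A,B]$, and we assume that
$$R\not\le Y=Y_l.$$
Let $\Lambda$ be the $G_x$-orbit of $l$. Define
$$A_0=A\cap Q_x,\qquad A_1=\{a\in A\mid[a,B]\le Y\},\qquad A^\flat=[A,U_x]Z_y.$$
Then $A^\flat\le A_0\le A_1<A$. These groups are normalized by $Q_y$, so they do not change if $x$ is replaced by another point of $l\setminus\{y\}$. Define $B_0$ and $B_1$ symmetrically, and put $W=\gen{A_0^L}$. For $l'\in\Lambda$ we choose $y'\in l'\setminus\{x\}$ and mark the corresponding objects with a dash.

\begin{lemma}\label{lem:r1}
Let $l'\in\Lambda$.
\begin{enumerate}
\item $W$ is an abelian normal subgroup of $Q_x$.
\item $A^\flat$ induces on $\wt V_x$ exactly the linear maps vanishing on $B_1$. In particular $B_1=C_B(A^\flat)$.
\item If $b\in A_0\setminus D$ centralizes $Y'$, then $b$ centralizes $[Y,A']$.
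\item If $Y\not\le B_1'$, then no element of $A\setminus A_1$ normalizes $Y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $A_0$ lies in every $Q_w$ with $w\in l$, and $[A_0,B_0]\le Z_x\cap Z_y=1$. This gives (i).

For $u\in U_x$ and $a\in A$, the element $[u,a]$ induces the map $v\mapsto[v,a,u]$, which vanishes on $B_1$. By Lemma~\ref{lem:sharp}, $u$ can be chosen to induce any linear map vanishing on $YV^\sharp$. Also $D\cap YV^\sharp=Y$ by Lemma~\ref{lem:line}(iii). This gives (ii).

In (iii), $b$ fixes $y'$. So for $a'\in A'$ the element $c=bb^{a'}$ lies in $A'\cap Q_x$. Thus $c^2=1$ and $b$ commutes with $c$. By Lemma~\ref{lem:line}(iv), $c$ centralizes $Y$. Hence $b$ centralizes $Y^{a'}$.

For (iv), choose $b'\in A'^\flat$ with $w=y^{b'}\ne y$. Suppose that $a\in A\setminus A_1$ normalizes $Y'$. Then $c=[b',a]=a^{b'}a$ lies in $W'$. By (ii), applied at $w$, there is $b\in A^\flat$ with $1\ne[a^{b'},b]=[c,b]\in Z_w\cap W'$. As $W'$ is abelian, $b'$ fixes $w$. This is absurd.
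\end{proof}

We call $l$ and $l'$ \emph{opposite} if $Y\not\le B_1'$ and $Y'\not\le B_1$.

\begin{lemma}\label{lem:r2}
There are opposite pairs in $\Lambda$.
\end{lemma}

\begin{proof}
The conjugates of $\wt Y$ span $\wt V$, so we may assume that $Y\not\le B_1'$. Suppose that $Y'\le B_1$, and take $a\in A\setminus A_1$. Then $[\wt Y',a]=\wt Y$ by Lemma~\ref{lem:r1}(iv), and so $Y'^a\not\le B_1'$. As $a$ is an involution, $l'$ and $l'^a$ are opposite.
\end{proof}

\begin{lemma}\label{lem:r3}
Let $l$ and $l'$ be opposite, and let $b'\in A'^\flat$ move $y$. Let $\sigma\in L$ be a $Q_y$-conjugate of $b'$ which interchanges $x$ and $y$. If $1\ne z\in Z_{y'}$ and $a\in z^\sigma A_1$, then $l'^a$ is opposite to $l'$. Moreover $[b',b'^a]\in[z,a]Y$.
\end{lemma}

\begin{proof}
Put $r=[z,a]$ and $\rho=[a,a^{b'}]\in D$. In the dihedral group $\gen{a,b'}$ we see that $\rho=[b',b'^a]$ and that $b'$ centralizes $\rho$. Conjugating in $Q_y$ gives
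$$\rho\equiv[a,a^\sigma]\equiv[z^\sigma,z]\equiv r\pmod Y.$$
It remains to show that $b'$ does not centralize $z^a=zr$.

Suppose that it does. Then $r\rho\in C_Y(b')=Z_x$. Also $b'^a$ centralizes $z$ and so normalizes $A'$. Hence $\rho\in A'$ and $r\in D'$. As $z\notin B_1$, we have $a\notin A_1$. So Lemma~\ref{lem:r1}(iv) gives $r\notin Y'$. Since $b'$ centralizes $r$, also $r\notin Y$.

By Lemma~\ref{lem:line}(ii), there is $u\in Q_{y'}$ with $z^{au}=r$. Thus $r\in Z_t$, where $t=y'^{au}$. From $z^a\in V_{y'}$ we get $z\in V_{y'^a}$, and so $z\in V_t$. The group $U_x'$ fixes $z$ and is transitive on $rZ_x$. Therefore each element of $rZ_x$ lies in some $Z_t$ with $z\in V_t$. Applying $\sigma$, each element of $r^\sigma Z_y$ lies in some $Z_t$ with $z^\sigma\in V_t$. These two cosets lie in $rY$ and so have a common element. Hence $z$ and $z^\sigma$ lie in one abelian group $V_t$. This contradicts $[z^\sigma,z]\in rY\ne Y$.
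\end{proof}

\begin{lemma}\label{lem:r4}
$C_A(B)=D$.
\end{lemma}

\begin{proof}
Choose opposite $l,l'$ and points $y,y'$ with $K=\gen{A,A'}$ minimal. By Lemma~\ref{lem:r3}, some $l^{a'}$ with $a'\in A'$ is opposite to $l$. Minimality gives $K=\gen{A,A^{a'}}$. So we may assume that $A'$ is conjugate to $A$ in $K$. Then $C_A(A')$ is centralized by $K$ and lies in $A'$.

Let $v\in C_{A'}(B)$, and let $b\in A^\flat$ move $y'$ to $w$. As $v\in C_x\le G_y$, we have $vv^b=[v,b]\in A$. Now $v^b\in C_{V_w}(B)=C_{V_w}(A')$, so $vv^b\in C_A(A')\le A'$. Lemma~\ref{lem:line}(iv) gives $v\in D'$.
\end{proof}

\begin{lemma}\label{lem:r5}
We have $A_1=A_0=A^\flat D$ and $|A:A_0|=|A_0:D|=q$. If $l$ and $l'$ are opposite and $a\in A\setminus A_0$, then $l'^a$ is opposite to $l'$.
\end{lemma}

\begin{proof}
Let $l$ and $l'$ be opposite. We first show that $C_{A_0}(Y')=D$. By Lemma~\ref{lem:r3}, there are $a'\in A'$ and $b_2\in A^\flat$ such that $c_2=[b_2,a']\in Q_x$ moves $y$. Then $b_2$ moves $y'$ by Lemma~\ref{lem:r1}(iii).

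Suppose that $b_1\in C_{A_0}(Y')\setminus D$. Then $c_1=[b_1,a']$ lies in $A_0'$, and it fixes $y$ by the same lemma. Hence $[c_1,b_2]\in A\cap C_x=D$. Since $c_2=a'^{b_2}a'$, we also have $[c_1,c_2]\in Y'$. Expanding
$$1=[b_1,b_2]^{a'}=[b_1c_1,b_2c_2]$$
now gives $[b_1,c_2]\in DY'$. This commutator lies in $W$, so it is centralized by $b_2$ and belongs to $D$. Lemma~\ref{lem:line}(iv) gives $b_1\in D$, a contradiction.

It follows that $A_0=A^\flat D$ and $|A_0:D|=q$. By Lemma~\ref{lem:r1}(ii) and symmetry, $|B:B_1|=|A:A_1|=q$. So $Z_{y'}$ is a complement to $B_1$ in $B$, and Lemma~\ref{lem:r3} applies to every $a\in A\setminus A_1$.

Fix $1\ne z\in Z_{y'}$. The homomorphism $A\to B/B_1'$ given by $a\mapsto[z,a]B_1'$ has its kernel in $A_1$. By orders, the kernel is $A_1$. Thus $[Y',A_1]\le Y\cap B_1'=Z_x$, and $A_1=A_0C_{A_1}(Y')$.

Let $e\in C_{A_1}(Y')$, and let $b'\in A'^\flat$ move $y$. Then $[b',e]=e^{b'}e$ lies in $A'$. It is centralized by $A^\flat$, by Lemma~\ref{lem:r1}(ii), and so lies in $D'\le C_x$. Hence $[B,e]\le C_Y(b')=Z_x$, and $e\in A_0$.
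\end{proof}

\begin{lemma}\label{lem:r6}
We have $\hZ=Z$ and $\dim\wt R=2$. For $a\in A\setminus A_0$, the space $C_{\wt V}(a)=\wt D$ has codimension $2$.
\end{lemma}

\begin{proof}
If $b\in B\setminus B_0$, then $[b,a]\notin Y$, by linearity. If $b\in B_0\setminus D$, then $b$ induces a linear map on $\wt V_y$ with kernel $A_0$, so $1\ne[b,a]\in Z_y$. Thus $C_{V/Z}(a)=D/Z$. As $[\hZ,a]\le\hZ\cap D=Z$, we get $\hZ=Z$.

By Lemmas~\ref{lem:sharp} and \ref{lem:line}(iii), $U_x$ induces all linear maps on $\wt R/\wt Y$. An element $u\in U_x$ centralizes $R$ exactly when $[A,u]\le C_A(B)=D$. So $U_x/C_{U_x}(R)$ embeds in $\Hom_{\GF(q)}(A/A_0,A_0/D)$, which has order $q$.
\end{proof}

\begin{lemma}\label{lem:r7}
If $l\ne l'\in\Lambda$ and $Y'\le D$, then $\wt R=\wt R'=\wt Y+\wt Y'$, and every $1$-space in $\wt R$ belongs to a member of $\Lambda$.
\end{lemma}

\begin{proof}
Put $\Pi=\wt Y+\wt Y'$. By Lemma~\ref{lem:line}(ii), $U_y$ is transitive on the $1$-spaces of $\Pi$ other than $\wt Y$. The group $A$ fixes $y'$ and centralizes the $1$-space $A'/A_0'$. So $[\ov A,\ov A']=1$.

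Lemma~\ref{lem:r1}(iv) gives $Y\le B_0'$. Suppose that $Y\not\le D'$. Then $A'$ moves $\wt Y$ inside $\Pi$ and normalizes $D$. So $l'$ is conjugate to $l$ in $N_{G_x}(D)$, and $D'=D$, a contradiction. Hence $Y\le D'$, and $\gen{U_y,U'_{y'}}$ induces $\SL_2(q)$ on $\Pi$. It is therefore enough to show that one of $\wt R$, $\wt R'$ equals $\Pi$.

If $\wt R\not\le\wt D'$, then $0\ne[\wt R,A']\le\wt R\cap\wt D'=\wt Y$, and $\wt R'=\Pi$. So suppose that $\Pi\ne\wt R\le\wt D'$. Then $U'_{y'}$ induces a group of linear maps $\wt R\to\wt Y'$, and evaluation at each non-zero vector is onto. Every such map has a non-zero kernel, so this group has order greater than $q$. Hence some element of $U'_{y'}$ fixes $\wt Y$ and does not normalize $\wt R$, which is impossible.
\end{proof}

\begin{proposition}\label{prop:ree}
The generalized line $l$ is a line, and case {\rm(ii)} or {\rm(iii)} of the Theorem holds.
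\end{proposition}

\begin{proof}
Suppose first that $l$ is the only member of $\Lambda$ with $Y_l\le D$. Then $\ov A$ is semiregular on $\Lambda\setminus\{l\}$. If $q>2$, then Lemma~\ref{lem:hering} applies to $N/Q$.

Let $q=2$. Take $l'$ opposite to $l$, and $a\in A\setminus A_0$, $a'\in A'\setminus A_0'$, $b'\in A'^\flat\setminus D'$. By Lemma~\ref{lem:r5}, $b'^a$ moves $y'$. So $\rho=[b',b'^a]$ lies in $B_0'\setminus D'$, and $\wt\rho\in\wt R$ by Lemma~\ref{lem:r3}. Define $\rho'$ symmetrically, and let $e,e'$ span $\wt Y,\wt Y'$. Then $[\wt\rho',a]=e$ and $[e',a]=e+\wt\rho$, and symmetrically for $a'$. It follows that
$$\wt V=\wt R\oplus\wt R'\oplus(\wt D\cap\wt D'),$$
that $aa'$ acts with order $5$, and that the five images of $\wt R$ partition $\wt R\oplus\wt R'$. Hence every vector lies in one of the five images of $\wt D$. Thus $|\Lambda|=5$ and $|\wt V|=16$. Now $\ov A$ is generated by a double transposition of $\Lambda$ and is normal in the stabilizer of $l$, while $\ov U_y\ne\ov A$. So $\ov G\cong{}^2\mathrm B_2(2)$.

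Suppose next that Lemma~\ref{lem:r7} applies. Then distinct conjugates $\wt R$, $\wt R'$ satisfy $\wt R'\cap\wt D=0$. Let $E$ be generated by the conjugates of $\ov A$ belonging to the $1$-spaces of $\wt R$. Then $[\wt V,E]=\wt R\le C_{\wt V}(E)$. As distinct conjugates of $\wt R$ intersect trivially, each element of $E$ induces a zero or an invertible map $\wt R'\to\wt R$.

For each $1$-space of $\wt R$, exactly one $1$-space of $\wt R'$ lies in its hyperplane $B_1$, and conversely. Since $(q+1)^2>2(q+1)$, we may take $l$ and $l'$ opposite. Let $l''$ be given by $\wt Y''=\wt R\cap\wt B_1'$. Then $[Y',A'']\le B_1'$ by Lemma~\ref{lem:r1}(iii), whereas $[Y',a]\not\le B_1'$ for all $a\in A\setminus A_0$. So $\ov A$ and $\ov A''$ together induce $q^2$ maps $\wt R'\to\wt R$.

Hence conjugates of $\wt R$ partition $\wt R\oplus\wt R'$. Their union is therefore closed under addition, and equals $\wt V$. Thus $\wt D=\wt R$ and $\dim\wt V=4$. Each component of this spread is the axis of a transitive group of elations. So the translation plane is Moufang, and hence Desarguesian. We obtain $\SL_2(q^2)\le\ov G\le\Gamma\mathrm L_2(q^2)$. As $U_y$ induces a $\GF(q)$-linear group of order $q$ on $\wt R$, we have $q=2$. A scalar of order $3$ would give $\ov A''=\ov A$. So $\ov G\cong\Sym(5)$.

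In all cases $|\Lambda|$ is odd, and we may assume that $G_x=N$ and that $S$ fixes $l$. Then $A\le U_y\le S_0$, and $S_0$ centralizes $Y_P/Z$. Lemmas~\ref{lem:r6} and \ref{lem:line}(ii) give $Y_P=Y_l$. Unless $\ov G\cong\Sym(5)$, Lemma~\ref{lem:wbn} now gives case (ii), because $\dim\wt V>2$.

Assume that $\ov G\cong\Sym(5)$. It remains to find $|Q|$. Put $K=O^2(N)$, $Q^*=[Q,K]$ and $C=C_x$. By Lemma~\ref{lem:r4}, $[C,K]\le V$. Also $Q/C\cong\wt V$ and $Q=Q^*C$, and $A_0\setminus D$ meets $Q^*$. Each $t\in C$ defines a $K$-homomorphism $Q^*/(Q^*\cap C)\to\wt V$ by $g\mapsto[t,g]Z$. So
$$C^0=\{t\in C\mid[t,Q^*]\le Z\}$$
has index at most $4$ in $C$, and it contains every $t\in C$ which commutes with an element of $Q^*\setminus C$.

We claim that $C^1=C_C(Q^*)$ equals $Z$. We have $[C^1,A]\le C^1\cap V=Z_x$, and $\ov G$ contains no transvections. So $C^1\le Q_y$, and then $C^1\le C_y$. Since $C^1$ centralizes $B_0$, it lies in $C^0_y$. Thus $L^*=\gen{Q_x^*,Q_y^*}$, which contains $O^2(L)$, centralizes $C^1Y/Y$. The group $[C^1,C_{L^*}(Y)]\le C^1\cap Y=Z_x$ is $L^*$-invariant, and so is trivial. Hence $C^1Y=Y\times C_{C^1Y}(O^2(L))$. The second factor is trivial because $Q$ is large, and the claim holds.

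So $C^0/Z$ embeds in $\Hom(Q^*,Z)$, in which $K$ fixes no non-zero vector. As $|H^1(\SL_2(4),\wt V)|=4$, we get $|C^0:V|\le4$ and $|S|\le2^{16}$.

Let $l,l'$ be opposite, and choose $b\in A_0\setminus D$ and $b'\in A_0'\setminus D'$ in $Q^*$. Then $[b,b']\in C^0$, since it commutes with $b$. Every $K$-invariant bilinear form on $Q/C$ is symmetric, so $[t,[b,b']]=[t,b,b'][t,b',b]=1$ for $t\in C$. Hence $[b,b']\in V$, and $W/D$ is a natural module for $L$.

Let $M=N_G(D)$. Then $M/O_2(M)\cong\SL_3(2)$ and $[V,O_2(M)]\le D$. The conjugates of $B_0/D$ under each minimal parabolic subgroup of $M$ span a natural module. So $V_M/D$, where $V_M=\gen{V^M}$, is the Steinberg module. This module is projective and $|O_2(M):V_M|\le4$. Hence $O_2(M)/D=V_M/D\times F/D$, with $[F,O^2(M)]\le D$. There are no non-zero $O^2(M)$-homomorphisms $V_M/D\to D$, so $[F,V_M]=1$. Thus $F\le C$ and $[F,Q^*]\le D$, which gives $F\le C^0$. As $V_M$ covers a Sylow $2$-subgroup of $\SL_2(4)$, Lemma~\ref{lem:gas}(i) gives $F\le V$. Hence $F=D$, $|S|=2^{14}$, and case (iii) holds.
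\end{proof}

\section{Centralizers modulo $V$}

In this section we assume that $m\ge2$. Thus $V_y\le C_x$ whenever $x$ and $y$ are collinear. Let $l$ be a line through $x$. We call $h\in C_G(Z_x)$ \emph{generic for $l$} if
$$[\wt Y_l^{\,k},X_l]\not\le\wt Y_l\quad\text{for some }k\in\gen{\ov h,X_l}.$$

\begin{lemma}\label{lem:key}
Let $x\ne y$ lie on $l$, and let $h$ be generic for $l$. If $v\in V_y$ and $[v,h]\in V_x$, then $v\in D_l$.
\end{lemma}

\begin{proof}
Suppose that $v\notin D$, and put $Q_0=\{g\in Q_x\mid[v,g]\in Z_x\}$. By Lemma~\ref{lem:line}(iv), $Q_0$ centralizes $Y$. The group $K=\gen{h,C_y}$ fixes the coset $vV_x$, and so normalizes $Q_0$. Hence $Q_0$ centralizes $T=\gen{Y^K}$. As $[U_x,C_y]\le Q_x\cap C_y\le Q_0$, we have $[U_x,C_y,T]=1$. Also $[T,U_x,C_y]\le[Z_x,C_y]=1$. The Three Subgroups Lemma gives $[T,C_y]\le C_{V_x}(U_x)=Y\hZ_x$. So $h$ is not generic.
\end{proof}

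\begin{lemma}\label{lem:nongen}
Let $a\in X_{l_0}$ be an involution which is generic for no line through $x$. Then there are $g\in\ov G_x$ and a subspace $T$ of $\wt V$ such that, with $l=l_0^g$, we have $0\ne[T,a^g]\le[T,X_l]\le\wt Y_l$.
\end{lemma}

\begin{proof}
By the Baer--Suzuki Theorem, we can choose $a'=a^g$ so that $K=\gen{a,a'}$ is not a $2$-group. Put $T=\gen{\wt Y_l^K}$. Suppose that $a'$ centralizes $T$. Then $\gen{a',a'^a}$ stabilizes $l$, and so has $a'$ in its largest normal $2$-subgroup. This is impossible.
\end{proof}

\begin{lemma}\label{lem:count}
Let $(x,x')$ be a critical pair, let $x\ne y$ lie on a line $l$, and let $a\in A$. Put $V_y^0=V_y\cap G_{x'}$ and $\nu=|V_y:V_y^0|$. Then $[A,V_y^0]\le C_A(B)$, and $\nu=1$ if $Z_{x'}\le B$. Furthermore:
\begin{enumerate}
\item if $a$ is generic for $l$, then $|V:D|\le\nu\omega$, where $\omega$ is the length of the $V_y^0$-orbit of $a$ in $A/(A\cap B)$;
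\item if $a\in Q_x\setminus U_x$, the same holds with the orbit taken in $A/(A\cap D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertions hold because $V_y\le C_x$. The stabilizer in $V_y^0$ of the coset of $a$ lies in $D$. This follows from Lemma~\ref{lem:key} in case (i), and from Lemma~\ref{lem:line}(iv) in case (ii).
\end{proof}

\section{Natural modules}\label{sec:nat}

Until the end of Section~\ref{sec:off} we assume that $G$ is a counterexample to the Theorem. By Proposition~\ref{prop:ree}, $[V_x,V_y]\le Y_l$ whenever $x$ and $y$ lie on a generalized line $l$.

Let $l$ be the line with $Y_l=Y$, containing the point $x$ with $G_x=N$ and a second point $y$. In this section $J\unlhd N/Q$ is a natural system for $\wt V$, as in Lemma~\ref{lem:pst} or \ref{lem:trans}, with $X_l\cap J\ne1$. Put $\wt V_i=[\wt V,J_i]$.

By Lemma~\ref{lem:gas}(i), $\wt V/C_{\wt V}(J)=\bigoplus E_i$. By Lemma~\ref{lem:gas}(iii), a vector of $\wt Y$ has the same stabilizer in $J_i$ as its projection to $E_i$. In particular $P_i$ fixes $l$. The \emph{support} of $l$ is the set of $i$ for which $\wt Y$ projects non-trivially to $E_i$. The factors outside the support fix $l$, and so are centralized by $X_l$.

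Let $D_i$ be the projection of $\wt D$ to $E_i$. By Lemma~\ref{lem:line}(iii), $\wt D\cap C_{\wt V}(J)=0$. If $D_i\not\le F_i$, then $0\ne[\wt D,\ov S_0\cap J_i]\le\wt D\cap\wt V_i$.

\begin{lemma}\label{lem:D}
Suppose that $\wt D\cap\wt V_i\ne0$. Then either $\wt Y\le\wt V_i$, or $q=2$, $J_i\cong\SL_2(s)$, and the support is a pair $\{i,j\}$ interchanged by $U_y$. In both cases $X_l\cap J$ acts non-trivially on $E_i$. Consequently $D_j\ne E_j$ for all $j$.
\end{lemma}

\begin{proof}
Assume that $\wt Y\not\le\wt V_i$, and take $0\ne v\in\wt D\cap\wt V_i$. Then $[v,U_y]=\wt Y$ by Lemma~\ref{lem:line}(ii). So $N_{U_y}(J_i)$ fixes $v$, and the support is an orbit $\{i,j\}$ of $U_y$. Hence $q=2$. As $P_i$ normalizes $\ov U_y$, it is a $2$-group. So $J_i\cong\SL_2(s)$. In either case $U_y$ is transitive on the support and normalizes $X_l\cap J$. So $X_l\cap J$ acts non-trivially on $E_i$, while it centralizes $D_i$.
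\end{proof}

We call $J$ \emph{concentrated} if, for a suitable numbering, $\wt Y\le\wt V_1$ and $E_1$ is absolutely irreducible over $\GF(q)$. Then $\wt V=\sum\wt V_i$ and $N$ is transitive on the factors. We shall also consider the following condition.
\begin{equation}\tag{$*$}
\parbox{0.8\textwidth}{For every critical pair $(x,x')$ and every shortest path from $x$ to $x'$, with first line $l_0$, we have $R\le Y_{l_0}$.}
\end{equation}
If $(*)$ holds, then the first and last lines of the path have a common point. So $m\le2$, and if $m=2$, then $R=Z_y$, where $y$ is the middle point.

\begin{lemma}\label{lem:r=1}
If $J$ is concentrated, then $r=1$.
\end{lemma}

\begin{proof}
As $S$ normalizes $J_1$, the number $r$ is odd. Suppose that $r\ge3$. Let $K_i$ be $O^2$ of the preimage of $J_i$, and let $H$ be the product of $P_0$ and the preimage of $J$. Put $V_1=V_H$. By Lemma~\ref{lem:norm}, $K_j$ centralizes $V_1$ for $j\ne1$. So Lemma~\ref{lem:sub}(a) holds.

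In the linear case $V_1\le D$, contrary to Lemma~\ref{lem:D}. Hence $\Sigma$ is symplectic, $V_1/Z\cong E_1$, and $D_1$ contains $\wt Y^\perp$. Now $V$ is the product of the $r$ conjugates $V_i$ of $V_1$, so $\hZ=Z$ and $\wt V=\bigoplus E_i$. The $2$-group $X_l$ centralizes $D_1$, and it centralizes $J_j$, and hence $E_j$, for $j\ne1$. Thus $[\wt V,X_l]=\wt Y$, and $(*)$ holds.

For $j\ne1$, $K_j$ is subnormal in $C_G(Y)$, so $K_j=O^2(K_jO_2(L_l))$ is normalized by $L_l$. Thus these subgroups are the same at all points of $l$.

Take a critical pair $(x,x')$ with $\ov A\ne1$, and a shortest path with first line $l$ and last line $l'$. These lines have a common point. At that point choose $K=K_j$ with $j$ outside the supports of $l$ and $l'$. At $x'$, let $V_1$ be the summand containing $Y_{l'}$. The other summands at $x'$ lie in $Q_x$. Indeed, if $m=2$ their commutators with $B$ lie in $Z_{x'}\cap R=1$, and if $m=1$ their images in $\ov G_x$ lie in $X_l\cap J_i=1$ for some $i\ne1$.

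So some $a\in V_1\le A$ is not in $Q_x$, and $a$ centralizes $K$. The preimage of $J$ in $G_x$ normalizes $K$. Hence $C_G(K)$ contains the subgroup $K_1$ of $G_x$. Now $[Q_x,K_1]$ does not centralize $Y$, and $L_l$ normalizes $K$. So $O^2(L_l)$ centralizes $K$. This is impossible, as $K\cap Z_x\ne1$.
\end{proof}

\begin{lemma}\label{lem:conc}
Suppose that $J$ is concentrated and $J\not\cong\G_2(q)$. Then:
\begin{enumerate}
\item $J\cong\SL_k(q)$ with $k\ge3$, or $J\cong\Sp_{2k}(q)$ with $k\ge2$;
\item $\hZ=Z$, and $\wt V$ is the natural module, or $J$ is symplectic and $\wt V$ is the orthogonal module of dimension $2k+1$ with $\wt Y$ singular;
\item there is a $4$-dimensional symplectic module $\Sigma\ge Y$ as in Lemma~\ref{lem:sub}(a), such that $\Sigma\cap V$ maps onto the $S$-invariant $2$-space of $E_1$; and
\item $D=Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:r=1}, $r=1$. As $J$ has odd index in its normalizer in $\mathrm{GL}(E_1)$, we have $\ov S_0\le J$. So the stabilizer in $J$ of the image of $\wt Y$ in $E_1$ normalizes $Y$, by Lemma~\ref{lem:norm}. If $J\cong\SL_2(q)$, then Lemma~\ref{lem:wbn} with $H=N$ gives case (i) of the Theorem. Hence $J\not\cong\SL_2(q)$, and $|S|>2^7$.

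Suppose that $J\cong\Sym(k)$. Since $X_l$ contains a transposition, $\wt Y$ maps to the vector of weight $2$ fixed by $S$. Let $2^{e+1}$ be the least orbit length of $\ov S$ greater than $2$, and let $H$ be the preimage of $(\Sym(2)\wr\Sym(2^e+1))\ov S$. Then $V_H/Z$ is not as in Lemma~\ref{lem:sub}(a). Lemma~\ref{lem:sub}(b) gives $O_2(\Sym(2^e))\ne1$, so $e\le2$. This contradicts Lemma~\ref{lem:wbn}.

In the other cases, let $\widehat P$ be the preimage of the minimal parabolic subgroup of $J$ over $N_J(\ov S_0)$ which moves $\wt Y$. Put $H=\widehat PP_0$. Lemma~\ref{lem:wbn} shows that Lemma~\ref{lem:sub}(a) holds. So $\widehat P$ induces $\SL_2(q)$ on the natural module $V_H/Z$, and (i) follows.

The lines through $x$ are thus the points of a projective or symplectic polar space, and each line of this space spans a subgroup of order $q^2$ in $V/Z$. These spaces are generated by $k$ and by $2k+1$ points respectively. So $|V:Z|\le q^k$ or $|V:Z|\le q^{2k+1}$, and $\wt V$ is as in (ii).

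Suppose that $\Sigma$ is linear, and call the conjugates of $\Sigma$ planes. Then $D_l$ contains every plane on $l$. So $J$ is symplectic, by Lemma~\ref{lem:D}. Let $w$ be a point, not on $l$, in a plane containing $l$. Two distinct singular hyperplanes generate the polar space, so $V_x=(V_x\cap V_y)(V_x\cap V_w)$. Hence the $2$-group $\gen{V_t\mid t\in l}$ is the same for all lines of the plane. It is therefore normalized by $P$ and by $\gen{\widehat P,N_N(Y)}=N$. This contradicts Hypothesis~\ref{hyp}(c), and (iii) holds.

Suppose that $\hZ\ne Z$. Then $J$ is symplectic and $|\hZ:Z|\le q$. Since $\Omega_1(Z(S_0))=Z$, the group $J$ does not centralize $\hZ$. So $J\cong\Sp_4(2)$, $V/Z$ is the orthogonal module, and $\hZ=Z\gen\rho$. Here $\rho$ lies in the product of the three conjugates of $\Sigma$ containing $Y$. Modulo $Y$ these are natural modules for $L$. So $\rho\rho^t\rho^{t^2}\in Y$ for $t\in L$ of order $3$. For $c\in U_xU_y$, the commutators of $c$ with the three factors lie in three different groups $Z_w$ and have product $1$. Hence all or none of them are trivial. So $C_{U_xU_y}(\rho)$ is $t$-invariant. It contains $U_x$, and therefore $U_y$. As $\ov U_y$ contains a transvection, $J$ centralizes $\hZ$. This contradiction proves (ii).

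The action of $Q_y$ on $\Sigma$ shows that $\Sigma\cap V_x\not\le D$. If $\wt V$ is natural, then the $P_1$-invariant group $\wt D$ is therefore $\wt Y$.

Let $\wt V$ be orthogonal. Then no element of $J$ has commutator $\wt Y$, so $m\ge2$. Suppose that $D>Y$. Then $D$ covers $\Sigma\cap V_y$ modulo the radical of $\wt V_y$. So for $v\in(\Sigma\cap V_y)\setminus V_x$, the coset $vV_x$ is fixed by $O^{2'}(C_G(Y))$. It is also fixed by $O^{2'}(\widehat P)$, which centralizes $\Sigma/(\Sigma\cap V_x)$. These two groups generate $J$ modulo $Q$. So Lemma~\ref{lem:key} gives $[\wt V,X_l]\le\wt Y$, a contradiction. This proves (iv).
\end{proof}

\begin{proposition}\label{prop:star}
If $J$ is concentrated, then $(*)$ does not hold.
\end{proposition}

\begin{proof}
Assume $(*)$. Then Lemma~\ref{lem:conc} applies and $\wt V$ is natural. The points and isotropic lines of a conjugate of $\Sigma$ form a generalized quadrangle inside our geometry.

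Suppose that $m=2$. A critical pair has only one common neighbour, because that point is determined by $R$. So the pair does not lie in one of the quadrangles. Thus $J$ is symplectic, and a path of length $2$ joins a critical pair exactly when its two lines are not perpendicular at the middle point.

Take a path $y_0,\dots,y_5$ in which no two consecutive lines are perpendicular, and $1\ne z_i\in Z_{y_i}$. The element $z_5$ acts on $\wt V_{y_2}$ as a transvection with centre $\wt Z_{y_3}$. So the path $y_0,y_1,y_2,y_1^{z_5},y_0^{z_5}$ has the same property, and $1\ne[z_0,z_0^{z_5}]\in Z_{y_2}$. Similarly $1\ne[z_5,z_5^{z_0}]\in Z_{y_3}$. These two commutators are $(z_0z_5)^4$ and its inverse, a contradiction.

So $m=1$. By Hypothesis~\ref{hyp}(b), $\Sigma\le Q_x$. Thus $V_y\cap Q_x$ lies strictly between $Y$ and $V_y$, and it is $C_G(Y)$-invariant. Hence $J$ is symplectic and $V_y\cap Q_x$ is the hyperplane of $V_y$ perpendicular to $Z_x$. Its commutator with $V_x$ lies in $Z_x\cap Z_y=1$. For each totally isotropic $2$-space $\lambda$ of $\wt V$, let $\Sigma_\lambda$ be the corresponding conjugate of $\Sigma$. Then $V_y\cap Q_x$ is the union of the groups $\Sigma_\lambda\cap V_y$ with $\lambda\ge\wt Y$. In particular $\Sigma_\lambda\le C=C_x$.

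Put $M=N_G(\Sigma)$ and $O=O_2(C_M(Z))$. So $\ov O$ is the unipotent radical of the stabilizer of $\lambda_0=(\Sigma\cap V)/Z$. Choose commuting elements $g,h\in C_M(Z)$ of odd order such that $\wt V=C_{\wt V}(g)\perp C_{\wt V}(h)$, the space $C_{\wt V}(g)\ge\lambda_0$ has dimension $4$, and $h\in M^\circ$ has order $q+1$. For a $\gen{g,h}$-invariant section $T$ of $O$, let $q^{e(T)}$ be the product of the orders of those $\gen{g,h}$-composition factors which are centralized by $g$ but not by $h$. We estimate $e(O)$ in two ways.

We have $e(O/Q)=2$, $e(V)=4$ and $e(Q/C)\le4$. Let $w$ range over the neighbours of $x$ with $\wt Z_w\le C_{\wt V}(g)$. The groups $V_w$ generate a $Q$-invariant subgroup containing $h$, and $[C,V_w]\le V_w\cap Q$. So $e(C/V)=e(C^*/V)$, where $C^*$ is generated by $V$ and the groups $\Sigma_\lambda$ with $\lambda\le C_{\wt V}(g)$. The groups $\Sigma_\lambda V/V$ have order $q$ and are central in $C/V$. Those belonging to a pencil of lines $\lambda$ partition a group of order $q^2$. The dual of the symplectic quadrangle is generated by five points, so $|C^*/V|\le q^5$. Hence $e(O)\le15$.

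On the other hand, $g$ centralizes $\Sigma$. So $[g,M^\circ]$ is a $2$-group, and $M_g=C_{M^\circ}(g)$ induces $\Sp_4(q)$ or $\Sp_4(2)'$ on $\Sigma$. Put $T=\gen{C_V(g)^{M_g}}\le C_O(\Sigma)$, and take an irreducible quotient of $T/\Sigma$. It is a module for the group just named. Under $\widehat P\cap M_g$, the image of $C_V(g)$ is a natural $\SL_2(q)$-module. Its Sylow-fixed $1$-space comes from some $\Sigma_\lambda\ge Y$, and so generates a natural module under $P^\circ\cap M_g$ as well.

The quotient is therefore the $16$-dimensional tensor product of Galois twists of the natural and spin modules. The element $h$ has eigenvalues $1,1,\zeta,\zeta^{-1}$ on the natural module and $\zeta,\zeta,\zeta^{-1},\zeta^{-1}$ on the spin module, up to twists, with $\zeta\ne1$. So it fixes at most a $4$-space of the tensor product, and $e(T/\Sigma)\ge12$. Finally $e(\Sigma)=e(O/C_O(\Sigma))=2$. Hence $e(O)\ge16$, a contradiction.
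\end{proof}

\begin{lemma}\label{lem:m2}
$m\ge2$.
\end{lemma}

\begin{proof}
Suppose that $m=1$. Then $(*)$ holds, $[\wt V,A]=\wt Y$ and $|\ov A|=|\ov B|$. Assume that this order is less than $q$. Then $A\cap Q_x$ spans $\wt V_{x'}$, and so $B\cap Q_{x'}$ centralizes $A$. As $B\cap Q_{x'}$ spans $\wt V_x$, we get $\ov A=1$, which is false. Hence $|\ov A|\ge q$. Lemma~\ref{lem:trans} now gives a concentrated system, contrary to Proposition~\ref{prop:star}.
\end{proof}

\section{Critical pairs with $Z_{x'}\le V_x$}\label{sec:II}

\begin{lemma}\label{lem:gen}
Let $(x,x')$ be a critical pair with $Z_{x'}\le B$, and put $X=Q_x\cap G_{x'}$. Suppose that $A^*\le A$, $|\ov{A^*}|\ge q$ and $[A^*,X]\le C_x$. Then every $a\in A^*\setminus Q_x$ is generic for some line.
\end{lemma}

\begin{proof}
By the Three Subgroups Lemma, $X$ centralizes $[B,A^*]$. Suppose that $a$ is generic for no line. By Lemma~\ref{lem:nongen}, $[\wt V,a]$ contains some $\wt Y_l$. Then $X=U_x$ by Lemma~\ref{lem:sing}(i). So $[\wt V,A^*]=\wt Y_l$ and $Z_{x'}\le Y_l\hZ_x$. Lemma~\ref{lem:trans} gives a concentrated system, and $\hZ=Z$ by Lemma~\ref{lem:conc}. Hence $x'\in l$, contrary to Lemma~\ref{lem:m2}.
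\end{proof}

\begin{proposition}\label{prop:II}
Every critical pair satisfies $B\cap Q_{x'}=C_B(A)$.
\end{proposition}

\begin{proof}
Suppose not. Then some element of $B\cap Q_{x'}$ induces a non-zero linear map on $\wt V_{x'}$, and this map vanishes on $A\cap Q_x$. So $Z_{x'}\le R$ and $|\ov A|\ge q$. Put $X=Q_x\cap G_{x'}$ and $J=\gen{\ov A^{G_x}}$. Then $[A,X]\le A\cap Q_x$. Let $V^1$ be the submodule of $V_x$ generated by $Z_{x'}$. We first prove that
\begin{equation}\label{eq:V1}
V^1=V_x.
\end{equation}
Suppose that $V^1\ne V_x$. We shall use that $|V^2:Z|\le|V:D|$ for every proper submodule $V^2$, by Lemma~\ref{lem:line}(iii).

Assume first that $Z_x\not\le A$. Then $A\cap Q_x\le C_x$, so $X$ centralizes $R$. By Lemma~\ref{lem:sing}(ii), $[\wt V,J]$ lies in $\wt V^1$ or in $\wt V^\sharp$. By Lemma~\ref{lem:gas}(i), $V$ is then a product of two proper submodules. So some proper submodule $V^2$ of $V_{x'}$ contains an element $a\notin Q_x$. The orbit of $a$ in $V^2/Z_{x'}$ has length less than $|V^2:Z|$. This contradicts Lemmas~\ref{lem:gen} and \ref{lem:count}(i).

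Assume next that $Z_x\le A$. Then $[\hZ_x,A]\le\hZ_x\cap A=Z_x$ by Lemma~\ref{lem:sing}(i). Suppose that $A$ centralizes $\wt V^1$. Then $O^2(\gen{A^{G_x}})$ centralizes $V^1$, and so normalizes $A$. This gives $\ov A\le O_2(J)=1$, which is false. Hence $|V^1:C_{V^1}(A)|\ge q$.

Apply Lemma~\ref{lem:count} to the pair $(x',x)$ and to $b\in V^1\setminus C_{V^1}(A)$. The orbit of $b$ in $V^1/Z_{x'}$ has length less than $|V^1:Z|$. So $b\notin Q_{x'}$, and $b$ is generic for no line through $x'$. But then $[V^1,Q_{x'}\cap G_x]\le V^1\cap Q_{x'}\le C_{x'}$, and Lemma~\ref{lem:gen} gives a contradiction. This proves \eqref{eq:V1}.

If $Z_x\le A$, then $x$ and $x'$ lie on a generalized line, so $R\le Z_xZ_{x'}$. Otherwise $X$ centralizes $R$. In either case $[\wt V,A]$ is the $1$-space $\wt Z_{x'}$, and Lemma~\ref{lem:trans} applies to $J$. By Lemma~\ref{lem:gen}, Lemma~\ref{lem:count}(i) applies with $\nu=1$ to every $a\in A\setminus Q_x$.

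Choose such an $a$ with $\wt a$ in some $\wt V_i$. Since $|V:D|=|\hZ:Z||\wt V:\wt D|$, we get
\begin{equation}\label{eq:orb}
|\wt V:\wt D|\le|\wt a^{\,V_y}|<r|\wt V_1|.
\end{equation}
If $\wt D\cap\wt V_j=0$ for some $j$, then $|\wt V:\wt D|\ge2^{r-1}|\wt V_1|$ by Lemma~\ref{lem:D}, contrary to \eqref{eq:orb}. So $\wt D$ meets every $\wt V_j$, and Lemma~\ref{lem:D} gives $r\le2$.

Suppose that $r=1$. Then $J$ is concentrated, so $\hZ=Z$ and $D=Y$ by Lemma~\ref{lem:conc}. For every $a\in A\setminus Q_x$, Lemma~\ref{lem:count} gives
$$|\wt V|/q\le\omega\le|C_A(B):Z_{x'}|\le|\wt V|/q.$$
So $C_A(B)=A\cap Q_x$ is a hyperplane, and each of its non-trivial cosets lies in one $G_{x'}$-orbit on $\wt V_{x'}$. The conjugates of $\wt Y$ span $\wt V$, and so do the conjugates of the centre of $\ov A$. Hence that centre is conjugate to $\wt Y$. Then $x'$ is collinear with $x$, contrary to Lemma~\ref{lem:m2}.

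So $r=2$, $q=2$, $J\cong\SL_2(2)\times\SL_2(2)$ and $|\wt V|=16$. By \eqref{eq:orb}, $\wt D=F_1\oplus F_2$, and $V_y$ interchanges the two summands of $\wt V_{x'}$. Suppose that $[\hZ_x,A]\ne1$. This group has order $2$ by Lemma~\ref{lem:sing}(i), so it is the centre of a transvection on $\wt V_{x'}$ and lies in one summand. But $V_y$ centralizes it, a contradiction.

Hence $J$ centralizes $\hZ$, and $V/Z=[V/Z,O^2(J)]\oplus\hZ/Z$. As $\ov G=O^2(J)\ov S$ and $Y$ generates $V$, the group $\ov G$ centralizes the second summand. So $Y/Z=[D/Z,U_y]$ lies in the first summand, and $\hZ=Z$.

Now let $l$ be the first line of a shortest path from $x$ to $x'$, and let $Z_{x'}=\gen z$. As $\ov A\le X_l$, we have $z\in D_l\setminus Y_l$. By Lemma~\ref{lem:line}(ii), $C_{L_l}(Y_l)$ is transitive on $zY_l$. So $C_{L_l}(z)$ is transitive on $l$, and it fixes $x'$. This is impossible, because some point of $l$ is closer to $x'$ than $x$ is.
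\end{proof}

\section{Critical pairs of offenders}\label{sec:off}

By Proposition~\ref{prop:II} and Lemma~\ref{lem:over}, every critical pair satisfies
$$|\ov A|\le|\wt V:C_{\wt V}(\ov A)|\le|B:C_B(A)|=|\ov B|.$$
By symmetry equality holds throughout. So all critical subgroups belong to the set $\mathcal A$ of Lemma~\ref{lem:pst} for $\wt V$. Put $J=\gen{\mathcal A}$. By Lemmas~\ref{lem:r=1} and \ref{lem:conc} and Proposition~\ref{prop:star}, one of the following holds.
\begin{itemize}
\item[(I)] $J$ is not concentrated.
\item[(II)] $J\cong\G_2(q)$ is concentrated.
\item[(III)] $J\cong\Sp_{2k}(q)$ is concentrated, $\hZ=Z$ and $D=Y$. Either $\wt V$ is orthogonal or some critical subgroup has Siegel type.
\end{itemize}

\begin{lemma}\label{lem:DF}
In cases {\rm(I)} and {\rm(III)}, $D_j\le F_j$ for all $j$. In case {\rm(II)}, $D_1$ lies in the $P_1$-invariant $3$-space.
\end{lemma}

\begin{proof}
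As $X_l$ centralizes $\wt D$, only case (I) needs proof. Suppose that $D_j\not\le F_j$. By Lemma~\ref{lem:D}, $J_j\not\cong\SL_2(s)$ and $\wt Y\le\wt V_j$. So $s>q$. The $P_j$-invariant group $\wt D\cap\wt V_j$ covers $F_j$. By Lemma~\ref{lem:line}(ii), $U_y$ acts non-trivially on $F_j$, and so induces a non-trivial field automorphism. But $P_j$ normalizes $\ov U_y$, so $U_y$ centralizes $P_j/O_2(P_j)$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:ext}
Let $(x,x')$ be a critical pair, and let $l'$ be the last line and $u$ the last point but one of a shortest path from $x$ to $x'$. Choose $i$ with $\ov B_i=\ov B\cap J_i\ne1$. If any critical subgroup has a factor of Siegel type, assume that $\ov B_i$ has Siegel type.
\begin{enumerate}
\item Some $a\in A\setminus Q_x$ with $\wt a\in\wt V_i$ is generic for a line through $x$.
\item If such an $a$ is generic for the line through $x$ and $y$, then some element of $V_y$ is generic for $l'$ at $u$. In particular $(y,u)$ is a critical pair.
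\item $R\le D_{l'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (I) any $a\in A\setminus Q_x$ will do. For otherwise Lemma~\ref{lem:nongen} gives a factor of a critical subgroup with a non-zero commutator inside $\wt Y$. The remarks after Lemma~\ref{lem:pst} then show that $J$ is concentrated. In case (II), any $a\in A\setminus Q_x$ is generic for a line which is opposite, in the hexagon of $J$, to the first line of the path. In case (III), choose $a$ to induce a transvection, and take a line not perpendicular to its centre. This proves (i).

Let $a$ and $y$ be as in (ii). As $d(y,u)\le m$, the groups $V_y$ and $V_u$ normalize each other. Put $R^*=[V_y,V_u]$. The element $a$ centralizes $R^*$ and moves $y$, so $R^*\cap\hZ_y=1$. We claim that also $R^*\cap\hZ_u=1$.

Suppose that $1\ne t\in R^*\cap\hZ_u$, and put $X=Q_y\cap G_u$. Then $[V_u,X]\le V_u\cap Q_y\le C_y$, so $X$ centralizes $R^*$. By Lemma~\ref{lem:sharp}, $V_u$ centralizes $\wt V_y^\sharp$. Since $O_2(\ov G)=1$, it follows that $R^*\not\le V_y^\sharp$. So $|R^*|\le q$ by Lemma~\ref{lem:sing}(ii). But the image of $R^*$ in $\wt V_u$ is a non-zero subspace, and $t$ is in the kernel. This proves the claim.

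Number the factors of $J$ at $u$ and at $x'$ compatibly, using an element of $L_{l'}$ which interchanges these points. Take $1\ne z\in Z_{x'}$, and let $z_j$ be the projection of $\wt z\in\wt V_u$ to $E_j$. Put $\nu_j=|[z_j,\ov V_y\cap J_j]|$. By the claim, the number $\nu$ of Lemma~\ref{lem:count} is at most $\prod\nu_j$. Moreover, for $j\ne i$,
$$\nu_j\le|\ov V_y\cap J_j|\le|E_j:F_j|\le|E_j:D_j|.$$
Put $\alpha=|\ov B_i|$, $\rho=|[\wt V_i,\ov B_i]|$ and $\delta=|\wt D\cap\wt V_i|$. The group $V_y^0$ centralizes $R$, and so normalizes the summand $\wt V_i$ at $x'$. Hence, in Lemma~\ref{lem:count}(i), $\omega\le|\hZ||\wt V_i|/(\alpha\rho)$. On the other hand,
$$|V:D|\ge|\hZ:Z|\,\frac{|\wt V_i|}{\delta}\prod_{j\ne i}|E_j:D_j|.$$
We conclude that
\begin{equation}\label{eq:nu}
\nu\ge\frac{\alpha\rho}{q\delta}\prod_{j\ne i}|E_j:D_j|\qquad\text{and}\qquad\nu_i\ge\frac{\alpha\rho}{q\delta}.
\end{equation}
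Let $\GF(s)$ be the field of $J_i$, so that $s\ge q$. Note that at $u$ the group $X_{l'}\cap J_i$ contains a conjugate of $\ov B_i$.

Suppose that $\ov B_i$ has Siegel type. Then $\alpha,\rho\ge s^2$ and $\delta\le s$, so $\nu_i\ge s^2$. Hence some transvection $v\in\ov V_y\cap J_i$ moves $z_i$. The vector $z_i^v$ is not perpendicular to $z_i$, and so $v$ is generic for $l'$.

Suppose that $J_i\cong\G_2(s)$. Then $\alpha,\rho\ge s^3\ge\delta$, so again $\nu_i\ge s^2$. The $3$-spaces of two non-collinear points of the hexagon meet in at most a $1$-space. So some $v\in\ov V_y\cap J_i$ moves $z_i$ out of $C_{E_i}(X_{l'}\cap J_i)$, and $v$ is generic for $l'$.

Finally, suppose that $\ov B_i$ is a group of transvections. Then no critical subgroup has a factor of Siegel type, and $\alpha,\rho\ge s$. It suffices to find $j$ with $\nu_j>1$ and $X_{l'}\cap J_j\ne1$. Indeed, a transvection which moves $z_j$ takes it to a vector not fixed by $X_{l'}\cap J_j$. The resulting commutators can lie in $\wt Y_{l'}$ only if $J$ is concentrated and $\wt V$ is natural, and this is excluded.

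In case (I) we use Lemma~\ref{lem:D} and \eqref{eq:nu}. If $\delta=1$, then $\nu_i>1$. If $\wt Y\le\wt V_i$, then $\delta\le s$ and $q<s$, so again $\nu_i>1$. Otherwise the support consists of two factors interchanged by $U_{x'}$. Then $\nu>1$, and one of these two factors will do.

In case (III), $\wt V$ is orthogonal and $\delta=q$. If $q>2$, then $\rho=q^2$ and $\nu>1$. If $q=2$, then the quadratic form takes both values on the coset $aC_A(B)$, and is constant on the cosets of $R$ inside it. So our bound for $\omega$ is strict, and again $\nu>1$. This proves (ii).

The group $V_y$ centralizes $R\le V_{x'}$. So (iii) follows from (i), (ii) and Lemma~\ref{lem:key}.
\end{proof}

\begin{proposition}\label{prop:final}
There is no counterexample to the Theorem.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:ext}(iii) and \ref{lem:DF}, no critical subgroup has a factor of Siegel type. So Lemma~\ref{lem:ext} applies to all critical pairs and all shortest paths. In case (III) it gives $R\le Y$, which is impossible in the orthogonal module. Hence (I) or (II) holds, and no critical subgroup has commutator $\wt Y$.

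By Lemma~\ref{lem:ext}(iii), $\wt D$ meets some $\wt V_i$. So Lemma~\ref{lem:D} shows that the support consists of one or two factors of Lie type, and that $X_l$ acts non-trivially on each of them. It also shows that $D_j=0$ for $j$ outside the support, since then $J_j$ normalizes $\wt D$.

Take a critical pair and a shortest path $x=x_0,x_1,\dots,x_m=x'$, with first line $l_0$. Put $u=x_{m-1}$, and choose $a\in A\setminus Q_x$ with $\wt a\in\wt V_i$ as in Lemma~\ref{lem:ext}. Choose a $J$-conjugate $l$ of $l_0$ which is moved by $a$ and is opposite to $l_0$ in each factor of the support. Here opposite means distinct for a linear factor, and non-perpendicular otherwise. Then $a$ is generic for $l$. By Lemma~\ref{lem:DF},
$$D_l\cap D_{l_0}=Z_x.$$

Let $x\ne y\in l$ and $R^*=[V_y,V_u]$. By Lemma~\ref{lem:ext}(ii), $(u,y)$ is a critical pair. By Lemma~\ref{lem:ext}(iii), $R^*\le D_l$.

We show that $R^*\le D_{l_0}$. If $m=2$, then $u=x_1$ and this is clear. Let $m\ge3$. Lemma~\ref{lem:ext}, applied to $(x',x)$, gives a neighbour $y'$ of $x'$ and an element $v\in V_{y'}$ which is generic for $l_0$ at $x_1$. As $d(y',u)\le2<m$, the element $v$ centralizes $R^*\le V_x$. So $R^*\le D_{l_0}$ by Lemma~\ref{lem:key}.

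Hence $R^*\le Z_x$. The critical subgroup $\ov V_u$ therefore has commutator $\wt Y_l$ on $\wt V_y$, a contradiction.
\end{proof}

\section{Proof of the Theorem and the Corollary}

Proposition~\ref{prop:final} proves the Theorem. Cases (ii) and (iii) arise in Proposition~\ref{prop:ree}, and case (i) arises in the proof of Lemma~\ref{lem:conc}.

Now let $G$ and $P$ be as in the Corollary. The $P!$-Theorem \cite{PPS} gives Hypothesis~\ref{hyp}(a). It also shows that, apart from one configuration modelled on $\mathrm{PSL}_3(q)$, the group $P$ is the only minimal parabolic subgroup over $S$ not contained in $N$. That theorem is stated for local characteristic $2$. We rely on the observation in \cite[Section 1]{PS1} that its proof needs only Baumann characteristic $2$.

Assume that $P$ is unique. Each $M\in\mathcal L_G(S)$ is generated by $N_M(S)\le N$ and its minimal parabolic subgroups, and so lies in $\gen{P,N}$. Since $S$ lies in two maximal $2$-local subgroups, Hypothesis~\ref{hyp}(c) holds.

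Let $P\le M\in\mathcal L_G(S)$. By \cite[Theorem A and Corollary B]{MSS2}, together with \cite{PS1} and \cite{Pr}, the module $[Y_M,M^\circ]$ is a natural linear or symplectic module, or a natural $\SL_2$-wreath product module. In the last case the $P!$-Theorem allows only one factor. As $Y_P\le[Y_M,M^\circ]\le Q$, Hypothesis~\ref{hyp}(b) holds. The Corollary now follows from the Theorem.

\end{document}
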